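\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts}
\usepackage{cite}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\qedsymbol}{Q.E.D.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\title{A short solution of the planar $L_p$-Minkowski problem for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The characterization of planar $L_p$ surface area measures for $0<p<1$, due to
B\"or\"oczky and Trinh, is proved by a single minimization that involves no
approximation of the measure or of the functional.
\end{abstract}

\maketitle

\section{Introduction}

Our reference for convex geometry is Schneider \cite{SCH}. A convex body is a
compact convex subset of $\R^n$, $n\geq 2$, with interior points, and
$\mathcal{K}_0^n$ consists of those convex bodies that contain the origin $o$,
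possibly on the boundary. A convex body $K$ has volume $V(K)$ and support function
$h_K(u)=\max_{x\in K}\langle x,u\rangle$, $u\in\R^n$. Its surface area measure
$S_K$ assigns to a Borel set $\omega\subset S^{n-1}$ the $(n-1)$-dimensional
Hausdorff measure of the set of boundary points with an exterior normal in $\omega$.

Throughout, $p\in(0,1)$. Following Lutwak \cite{LUT}, the $L_p$ surface area measure
of $K\in\mathcal{K}_0^n$ is given by
$$
dS_{K,p}=h_K^{1-p}\,dS_K,
$$
so $S_{\lambda K,p}=\lambda^{n-p}S_{K,p}$ for $\lambda>0$.

\medskip
\noindent\textbf{$L_p$-Minkowski problem:} Which finite Borel measures on $S^{n-1}$
are of the form $S_{K,p}$ with $K\in\mathcal{K}_0^n$?
\medskip

Chou, Wang \cite{CW} found a solution for measures whose density lies between two
positive constants, and Zhu \cite{Zhu15} did so for discrete measures not
concentrated on a closed hemisphere. Both cases are covered by the following result
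of Chen, Li, Zhu \cite{CLZ}. The assertion about symmetry is from Bianchi,
B\"or\"oczky, Colesanti, Yang \cite{BBCY}.

\begin{theorem}[Chen, Li, Zhu]
\label{theospan}
If $p\in(0,1)$ and the support of a finite Borel measure $\mu$ on $S^{n-1}$ linearly
spans $\R^n$, then $\mu=S_{K,p}$ for some $K\in\mathcal{K}_0^n$. If a closed subgroup
$G\subset O(n)$ preserves $\mu$, then $K$ can be chosen $G$-invariant.
\end{theorem}

In the plane, the complete answer was given by B\"or\"oczky, Trinh \cite{BoT}, and
independently in \cite{CLZ}. The purpose of this note is to give a short proof of it.

\begin{theorem}[B\"or\"oczky, Trinh]
\label{theoplanar}
Let $p\in(0,1)$, and let $\mu$ be a non-zero finite Borel measure on $S^1$. There
exists $K\in\mathcal{K}_0^2$ with $S_{K,p}=\mu$ if and only if ${\rm supp}\,\mu$ is
not of the form $\{v,-v\}$.
\end{theorem}
\noindent{\bf Remark } We also prove the supplement in \cite{BoT} that $K$ can be
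chosen invariant under any given finite subgroup of $O(2)$ preserving $\mu$. In fact,
any closed subgroup is allowed.
\medskip

For $h(t)=h_K(\cos t,\sin t)$, the distribution $h''+h$ is the measure $S_K$. Thus
the case $d\mu=2f\,dt$ reads as follows.

\begin{coro}[B\"or\"oczky, Trinh]
If $p\in(0,1)$ and $f\geq 0$ is $2\pi$-periodic with $0<\int_0^{2\pi}f<\infty$, then
$h^{1-p}(h''+h)=2f$ has a $2\pi$-periodic weak solution $h\geq 0$.
\end{coro}

The proof in \cite{BoT} applies Zhu's theorem to discrete approximations of $\mu$,
bounds the resulting polygons by a long series of planar estimates, and treats
measures on a semicircle by reflection. The arguments in \cite{CLZ,BBCY} are
variational. The natural functional, used already in \cite{CW,Zhu15}, is
$$
E(K)=\max_{\xi\in K}\int_{S^{n-1}}h_{K-\xi}^p\,d\mu .
$$
The obstacle to varying $E$ is that the optimal center $\xi$ may lie on $\partial K$.
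In \cite{BBCY}, this is overcome by assuming that $\mu$ has a positive density,
altering $t^p$ near zero to push the center into the interior, proving that the
center moves differentiably, and then passing to the limit twice. B\"or\"oczky, Guan
\cite{BoG} instead decrease $E$ along an anisotropic Gauss curvature flow for smooth
densities, and then approximate $\mu$.

Here we minimize $E$ for the given $\mu$, and let the center lie on the boundary.
Place the center at $o$. The measure $h_K^{p-1}\,d\mu$ need not have its barycenter
at $o$, but this can be repaired by adding \emph{one atom, in a direction where $h_K$
vanishes}. The repaired measure $\nu$ gives a linear upper bound for $E$ that is
exact at $K$ (Lemma~\ref{tangent}). Hence if $K$ is a minimizer, then $\nu$ is a
multiple of $S_K$, and multiplication by $h_K^{1-p}$ removes the atom again.

No existence theorem for a Minkowski problem is used. Beyond basic properties of
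convex bodies, we need only the Blaschke selection theorem and Alexandrov's formula
for the first variation of volume. Measures on a semicircle need no separate
treatment unless their support lies on a line. The dimension plays no role either,
so Theorem~\ref{theospan} is proved along the way.

Besides the functional, two ingredients are known: the diameter bound
(\ref{diameter}) (compare \cite[Theorem~2.1]{BoG}), and the variation at the end of
Section~\ref{secspan}, which is Alexandrov's argument for the classical Minkowski
problem. For an interior center and a positive continuous density, $\nu$ is
proportional to the surface area measure of the curvature image of $K$ studied by
Ivaki \cite{Iva}, following Petty and Lutwak, and Lemma~\ref{tangent} is then close
to his use of H\"older's inequality. What appears to be new is the added atom, which
makes the comparison valid for every measure and every position of the center.

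\section{Preliminary statements}

All integrals below are over $S^{n-1}$. We first recall the first variation of volume
\cite[Lemma~7.5.3]{SCH}. It is usually stated for $o\in{\rm int}\,K$, which is no
restriction, since translating $K$ translates every $K_t$ by the same vector.

\begin{lemma}[Alexandrov]
\label{Alexandrov}
Let $K\subset\R^n$ be a convex body, and let $g:\,S^{n-1}\to\R$ be continuous. Then
$$
K_t=\{x\in\R^n:\,\langle x,u\rangle\leq h_K(u)+tg(u)\mbox{ for all }u\in S^{n-1}\}
$$
is a convex body for small $|t|$, and $V(K_t)$ has the two-sided derivative
$\int g\,dS_K$ at $t=0$.
\end{lemma}

Given a finite Borel measure $\mu$ on $S^{n-1}$, we set
$$
\Phi(K)=\int h_K^p\,d\mu\quad\mbox{for $K\in\mathcal{K}_0^n$},\qquad
E(K)=\max_{\xi\in K}\Phi(K-\xi)\quad\mbox{for any convex body $K$}.
$$
Hausdorff convergence is uniform convergence of the support functions on $S^{n-1}$,
so $\Phi$ is continuous and the maximum exists. Clearly $E$ is translation invariant.
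We write $\delta_v$ for the unit mass at $v$.

\begin{lemma}
\label{tangent}
If $K\in\mathcal{K}_0^n$ satisfies $E(K)=\Phi(K)$, then there is a finite Borel
measure $\nu$ on $S^{n-1}$ such that $h_K^{1-p}\,d\nu=d\mu$ and
\begin{equation}
\label{tangentineq}
E(L)-E(K)\leq p\int (h_L-h_K)\,d\nu\quad\mbox{for every convex body $L$}.
\end{equation}
Every orthogonal map that preserves $K$ and $\mu$ also preserves $\nu$.
\end{lemma}
\begin{proof}
Let $x\in{\rm int}\,K$ and $s>0$. The point $\xi=\frac{s}{1+s}\,x$ lies in $K$, and
$h_K+sh_{K-x}=(1+s)h_{K-\xi}$. Hence $\Phi(K-\xi)\leq\Phi(K)$ gives
$$
\int\frac{(h_K+sh_{K-x})^p-h_K^p}{ps}\,d\mu\leq\frac{(1+s)^p-1}{ps}\int h_K^p\,d\mu .
$$
The integrand on the left is non-negative. As $s\to0^+$, it tends to
$h_{K-x}h_K^{p-1}$, where $0^{p-1}=\infty$. By Fatou's lemma,
\begin{equation}
\label{Fatou}
\int h_{K-x}\,h_K^{p-1}\,d\mu\leq\int h_K^p\,d\mu .
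\end{equation}
Since $h_{K-x}$ has a positive minimum on $S^{n-1}$, the function $h_K^{p-1}$ is
$\mu$-integrable. In particular, $h_K>0$ holds $\mu$-almost everywhere. We may
therefore define
$$
z=-\int u\,h_K(u)^{p-1}\,d\mu(u)\qquad\mbox{and}\qquad
\nu=h_K^{p-1}\mu+\|z\|\,\delta_{z/\|z\|},
$$
omitting the last term if $z=o$. Then $\int u\,d\nu(u)=o$, and $\nu$ inherits the
common symmetries of $K$ and $\mu$.

As $h_{K-x}(u)=h_K(u)-\langle x,u\rangle$, inequality (\ref{Fatou}) says that
$\langle x,z\rangle\leq0$. This holds for all $x\in{\rm int}\,K$, and $o\in K$, so
$$
h_K(z)=0 .
$$
It follows that $h_K^{1-p}\,d\nu=d\mu$.

Now let $L$ be a convex body, and let $\xi\in L$. We have
$$
\Phi(L-\xi)-\Phi(K)\leq p\int(h_{L-\xi}-h_K)h_K^{p-1}\,d\mu
\leq p\int(h_{L-\xi}-h_K)\,d\nu
= p\int(h_L-h_K)\,d\nu .
$$
The first step is the concavity inequality $b^p-a^p\leq pa^{p-1}(b-a)$ for $a>0$ and
$b\geq0$. The second holds because the atom contributes
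$h_{L-\xi}(z)-h_K(z)=h_{L-\xi}(z)\geq0$ to the integral. The third follows from
$\int u\,d\nu(u)=o$. Maximizing over $\xi\in L$ proves (\ref{tangentineq}).
\end{proof}

\section{Proof of Theorem~\ref{theoplanar} if the support does not lie on a line
through the origin}
\label{secspan}

This is the case $n=2$ of Theorem~\ref{theospan}, which we now prove. Let
${\rm supp}\,\mu$ span $\R^n$, and let $G\subset O(n)$ be a closed subgroup preserving
$\mu$; for mere existence, take the trivial group. Let $\mathcal{C}$ be the family of
$G$-invariant convex bodies of volume one. It contains a ball, and we set
$e=\inf_{L\in\mathcal{C}}E(L)$.

\begin{prop}
\label{minimizer}
There exists $K\in\mathcal{C}$ with $o\in K$ and $\Phi(K)=E(K)=e>0$.
\end{prop}
\begin{proof}
The function $v\mapsto\int|\langle u,v\rangle|^p\,d\mu(u)$ is continuous and positive
on $S^{n-1}$, so it has a minimum $c>0$. If $x,y$ are points of a convex body $L$ and
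$\xi=\frac12(x+y)$, then $h_{L-\xi}(u)\geq\frac12|\langle u,x-y\rangle|$. Therefore
\begin{equation}
\label{diameter}
E(L)\geq c\left(\tfrac12\,{\rm diam}\,L\right)^p .
\end{equation}

For $L\in\mathcal{C}$, the function $\xi\mapsto\Phi(L-\xi)$ on $L$ is continuous,
concave and $G$-invariant. Its maximizers form a $G$-invariant compact convex set,
whose unique point $\xi_0$ nearest to $o$ is fixed by $G$. Thus
$L-\xi_0\in\mathcal{C}$. Translating the members of a minimizing sequence in this
way, we obtain $K_m\in\mathcal{C}$ with $o\in K_m$ and $\Phi(K_m)=E(K_m)\to e$.

This sequence is bounded by (\ref{diameter}). By the Blaschke selection theorem, we
may assume that it tends to a compact convex set $K$. Then $K$ is $G$-invariant,
$V(K)=1$, $o\in K$ and $\Phi(K)=e$. Any $\xi\in K$ is a limit of points
$\xi_m\in K_m$, and hence
$$
\Phi(K-\xi)=\lim_{m\to\infty}\Phi(K_m-\xi_m)\leq\lim_{m\to\infty}E(K_m)=e .
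$$
So $E(K)=e$, and this number is positive by (\ref{diameter}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theospan}]
Take $K$ from Proposition~\ref{minimizer}, and the corresponding $\nu$ from
Lemma~\ref{tangent}. By (\ref{tangentineq}) and the minimality of $E(K)$,
\begin{equation}
\label{linear}
\int h_L\,d\nu\geq\int h_K\,d\nu=\int h_K^p\,d\mu=e\quad\mbox{for all }L\in\mathcal{C}.
\end{equation}
Let $g:\,S^{n-1}\to\R$ be continuous and $G$-invariant. For small $|t|$, the body
$K_t$ of Lemma~\ref{Alexandrov} is $G$-invariant, and $h_{K_t}\leq h_K+tg$ on
$S^{n-1}$. Applying (\ref{linear}) to $L=V(K_t)^{-1/n}K_t$, we get
$$
e+t\int g\,d\nu\geq\int h_{K_t}\,d\nu\geq e\,V(K_t)^{1/n}.
$$
The two outer expressions agree at $t=0$, and $t$ may have either sign, so their
derivatives at $t=0$ agree as well. By Lemma~\ref{Alexandrov}, this means
$$
\int g\,d\nu=\frac en\int g\,dS_K .
$$
Both $\nu$ and $S_K$ are $G$-invariant, so averaging over $G$ extends this identity
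to all continuous $g$. Hence $\nu=\frac en\,S_K$, and multiplying by $h_K^{1-p}$ gives
$\mu=\frac en\,S_{K,p}$. The $G$-invariant body $(e/n)^{1/(n-p)}K\in\mathcal{K}_0^n$
therefore has $L_p$ surface area measure $\mu$.
\end{proof}

\section{Proof of Theorem~\ref{theoplanar} if the support lies on a line through the
origin}

Now $n=2$, and ${\rm supp}\,\mu$ is either one point or an antipodal pair.

\medskip
\noindent{\bf Case 1 } ${\rm supp}\,\mu=\{v\}$

As in \cite{BoT}, a triangle solves the problem. Let $w\in S^1$ be orthogonal to $v$,
and let $T$ have the vertices $o$ and $v\pm\frac12w$. The two sides through $o$
contribute nothing to $S_{T,p}$. The third side has length one and exterior normal
$v$, and $h_T(v)=1$. Thus $S_{T,p}=\delta_v$, and $K=\mu(\{v\})^{1/(2-p)}\,T$
satisfies $S_{K,p}=\mu$. An orthogonal map preserving $\mu$ fixes $v$, and so
preserves $K$.

\medskip
\noindent{\bf Case 2 } ${\rm supp}\,\mu=\{v,-v\}$

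We have to show that there is no solution. Suppose that $\mu=S_{K,p}$ for
$K\in\mathcal{K}_0^2$, and set $h_\pm=h_K(\pm v)$ and $a_\pm=S_K(\{\pm v\})$. These
four numbers are positive because $h_\pm^{1-p}a_\pm=\mu(\{\pm v\})>0$. The body $K$ has
parallel sides of lengths $a_+$ and $a_-$ on lines at distance $h_++h_-$, and it
contains the trapezoid that they span. Consequently,
$$
(h_++h_-)(a_++a_-)\leq 2V(K)=\int h_K\,dS_K=\int h_K^p\,d\mu=h_+a_++h_-a_-,
$$
which is impossible. This completes the proof of Theorem~\ref{theoplanar} and of the
Remark after it. \qed

\end{document}
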